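\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\dd}{\,{\rm d}}
\newcommand\R{{\mathbb{R}}}
\newcommand\D{{\mathbb{D}}}
\newcommand\cB{{\mathcal{B}}}
\newcommand\cN{{\mathcal{N}}}
\newcommand\cH{{\mathcal{H}}}
\newcommand\cQ{{\mathcal{Q}}}
\newcommand\cZ{{\mathcal{Z}}}
\newcommand\cO{{\mathcal{O}}}
\newcommand\bD{{\mathbf{D}}}
\newcommand\eps{\epsilon}
\renewcommand\div{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-uniqueness of the energy growth]
{Non-uniqueness of the large time energy growth for the Boussinesq system in a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q35; Secondary 35A02, 35B40, 35C06, 76R10}
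\keywords{Boussinesq system, self-similar solutions, non-uniqueness, energy growth}

\begin{abstract}
We consider the three-dimensional viscous Boussinesq system with uniform gravity in a vertical cone with a no-slip, insulating wall. Every Leray solution with non-zero total heat has an averaged kinetic energy of order $t^{1/2}$. We prove that the total heat determines neither the asymptotic profile nor the constant in the law $\|u(t)\|_2^2\sim ct^{1/2}$. In a narrow cone, arbitrarily many self-similar solutions with positive temperature can start from zero velocity and the same Dirac mass of heat, and the ratio of their energies can be arbitrarily large. There is no external force. This contrasts with the uniqueness of the Oseen vortex for the planar Navier--Stokes equations.
\end{abstract}

\maketitle

\section{Introduction}

In the Boussinesq approximation, and with normalised physical constants, a viscous fluid driven by its own temperature variations obeys
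\begin{equation}\label{B}
\left\{
\begin{aligned}
&\partial_t\theta+u\cdot\nabla\theta=\Delta\theta\\
&\partial_tu+u\cdot\nabla u+\nabla p=\Delta u+\theta e_3,\qquad \div u=0\\
&u|_{\partial K}=0,\quad\partial_n\theta|_{\partial K}=0
\end{aligned}
\right.
\qquad x\in K,\ t>0.
\end{equation}
The unknowns are the velocity $u$, the temperature $\theta$ and the pressure $p$, and $e_3$ points upwards. The fluid fills the cone
\[
K=K_\eps=\{x=(x_h,x_3)\in\R^2\times\R\colon |x_h|<\eps x_3\},
\]
where $K_\infty$ stands for the half-space. The \emph{total heat} $M=\int_K\theta$ is conserved. Both $K$ and $M$ are invariant under the scaling of the system.

When $\theta\equiv0$ the kinetic energy can only decrease. Buoyancy changes this. Brandolese and Schonbek~\cite{BS} showed that small localised solutions in $\R^3$ with $M\ne0$ satisfy, for large $t$,
\begin{equation}\label{law}
c\,t^{1/2}\le\|u(t)\|_2^2\le C\,t^{1/2}.
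\end{equation}
Brandolese and Mouzouni~\cite{BM} then obtained~\eqref{law} for small data in $L^3\times L^1$, under a mild moment condition. The rate is that of the self-similar solutions, whose uniqueness and stability for small data are studied in~\cite{FV,KP}. Those issued from $(u_0,\theta_0)=(0,M\delta_0)$ are known in fluid mechanics as laminar \emph{thermals}~\cite{Mor,WL}. Large self-similar solutions were constructed in~\cite{BK,Tsai} for a Newtonian gravitational field, by arguments that rely on the form of that field.

These works leave two natural questions. The first is the role of walls. In the half-space with Dirichlet conditions the energy decays~\cite{HS}, and it is suggested in~\cite{BM} that the cause is the dissipation in the boundary layer. The second is whether $M$ determines the long time behaviour, and with it the constant in~\eqref{law}, when $M$ is not small. The model for a positive answer is the theorem of Gallay and Wayne~\cite{GW}. For the planar Navier--Stokes equations the total circulation is also conserved and scale invariant, and for each of its values a single self-similar vortex attracts all solutions with integrable vorticity.

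In this paper we show that a no-slip wall does not prevent the growth, provided it retains the heat (Proposition~\ref{pr:rate}). Our main result is that the second question has a negative answer in narrow cones. For small $\eps$ and a range of heats $M$ of order $\eps^{-2}$, we construct self-similar solutions $u^\flat,u^0,\dots,u^{N-1}$, with $N$ as large as we wish, that all start from $(0,M\delta_0)$ and satisfy
\[
\|u^\flat(t)\|_2^2\le C\eps^2\,t^{1/2},\qquad
\|u^j(t)\|_2^2\ge c\,\eps^{3/2}\,t^{1/2}\qquad(t>0).
\]
Their temperatures are positive, and their velocities belong to the energy class up to $t=0$. The question remains open in the whole space.

Non-uniqueness through self-similar solutions was proposed for the Navier--Stokes equations by Jia and \v Sver\'ak~\cite{JS}. It was realised with a force in~\cite{ABC} (see~\cite{Liu} for a related result on the Oberbeck--Boussinesq system), and without a force, with computer assistance, in~\cite{HWY,CIJP}. Recent analytic constructions are surveyed in~\cite{CIJP}. The unforced examples solve the Boussinesq system with $\theta\equiv0$, but they start from a singular velocity and their energy does not grow. To our knowledge, Theorem~\ref{th:main} is the first case in which uniform gravity produces several solutions out of a fluid at rest and a finite positive measure of heat.

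The idea is as follows. In a narrow cone there is a thermal that is almost at rest, with temperature close to $me^{-z^2/4}$, where $z=x_3/\sqrt t$. Each horizontal slice then looks like a vertical tube heated from below. Its Rayleigh number is $\frac m2\eps^4z^5e^{-z^2/4}$, which does not depend on time and is largest at $z=\sqrt{10}$. When this maximum exceeds the threshold for a tube, the fluid can rise along one side of the cone and sink along the other. This mode of convection goes back to Ostroumov~\cite{Ost} and Taylor~\cite{Tay}. Formal amplitude equations for tall tubes and for slowly varying Rayleigh numbers appear in~\cite{Nor} and~\cite{Eag}. We reduce the full problem rigorously to a Ginzburg--Landau equation with a harmonic potential. The tools are an energy method with a coupling parameter, as in Joseph~\cite{Jos}, and a nodal degree argument, as in Rabinowitz~\cite{Rab}. The key technical step is Proposition~\ref{pr:limit}, and the main result is Theorem~\ref{th:main}.

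\section{The Boussinesq equations in a cone}

We write $\|\cdot\|_p$ for the norm of $L^p(K)$. Integrals with no domain and no variable indicated are over $K$. A \emph{Leray solution} with data $u_0\in L^2$, $\theta_0\in L^1\cap L^2$ is a weak solution of~\eqref{B} with
\[
(u,\theta)\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0\times H^1)\quad\text{for all }T>0,
\]
such that $\|\theta(t)\|_1\le\|\theta_0\|_1$ and the energy inequalities hold, for $u$ from time $0$ and for $\theta$ from almost every time. We first check that the rate of growth is the same for all of them.

\begin{proposition}\label{pr:rate}
Let $0<\eps\le\infty$. Every Leray solution in $K_\eps$ with $M\neq0$ satisfies, for some $c,C>0$ and all large $T$,
\[
c\,T^{1/2}\le\frac1T\int_T^{2T}\|u(t)\|_2^2\dd t\le C\,T^{1/2}.
\]
\end{proposition}

\begin{proof}
Nash's inequality holds in $K$, by reflection across the boundary. As in~\cite{BS} it gives $\|\theta(t)\|_2\le Ct^{-3/4}$, and then $\|u(t)\|_2\le\|u_0\|_2+Ct^{1/4}$. This is the upper bound.

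Set $u_T=T^{1/2}u(T^{1/2}x,Tt)$ and $\theta_T=T^{3/2}\theta(T^{1/2}x,Tt)$. For $T\ge1$ they obey the same bounds. Test the temperature equation with $\phi(x/R)$, where $\phi$ is a radial cut-off equal to $1$ near $0$. Its normal derivative vanishes on $\partial K$, so that for $R\ge1$
\begin{equation}\label{tight}
\limsup_{T\to\infty}\sup_{1<t<2}\Bigl|\int\theta_T(t)\phi(\cdot/R)-M\Bigr|\le C/R.
\end{equation}
If the lower bound fails, then along a sequence $u_T\to0$ in $L^2(1,2;L^2)$ and $\theta_T\rightharpoonup\theta_\infty$ in $L^2(1,2;H^1)$. The limit solves the heat equation with the Neumann condition. By the momentum equation $\theta_\infty e_3$ is a gradient, so $\theta_\infty$ depends only on $(x_3,t)$. If $\eps<\infty$, the Neumann condition also forces $\partial_3\theta_\infty=0$. In all cases $\theta_\infty\in L^2$ gives $\theta_\infty=0$, and~\eqref{tight} yields $M=0$.
\end{proof}

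We turn to self-similar solutions
\begin{equation}\label{ss}
u=t^{-1/2}U(\xi),\qquad\theta=t^{-3/2}\Theta(\xi),\qquad\xi=(\xi_h,z)=x/\sqrt t.
\end{equation}
A \emph{thermal of heat $M$} is a pair with $U\in H^1_0(K)^3$, $\div U=0$, $e^{z^2/8}\Theta\in H^1(K)$, $\Theta>0$ and $\int\Theta=M$, such that
\begin{gather}
\int\nabla U:\nabla V+U\cdot(V+\tfrac12\xi\cdot\nabla V)+(U\cdot\nabla U)\cdot V=\int\Theta V_3,\label{P1}\\
\int(\nabla\Theta+\tfrac12\xi\Theta-U\Theta)\cdot\nabla\varphi=0,\label{P2}\\
\|\nabla U\|_2^2+\tfrac14\|U\|_2^2\le\int\Theta U_3,\label{P3}
\end{gather}
for all $\varphi\in H^1(K)$ and all divergence-free $V\in H^1_0(K)^3$ with bounded support. Then~\eqref{ss} solves~\eqref{B}, satisfies the energy inequality and is smooth inside $K$ for $t>0$. Moreover
\[
\|u(t)\|_2^2=\|U\|_2^2\,t^{1/2},\qquad \theta(t)\rightharpoonup M\delta_0\quad(t\to0).
\]
Restarted at $t=1$, it is a Leray solution with data in $H^1$.

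From now on $\eps$ is small. We use the coordinates $(y,z)$, where $y=\xi_h/(\eps z)$ lies in the unit disc $\D$. The symbol $\partial_z$ is the derivative at fixed $y$, and $\partial_3$ is the derivative at fixed $\xi_h$. Thus
\[
\dd\xi=\eps^2z^2\dd y\dd z,\quad\nabla_h=\frac{\nabla_y}{\eps z},\quad
\partial_3=\partial_z-\eps y\cdot\nabla_h,\quad\xi\cdot\nabla=z\partial_z.
\]
Let $\bar f(z)$ be the mean of $f$ over a horizontal section, and $f^\circ=f-\bar f$. Every divergence-free $U\in H^1_0$ has $\bar U_3=0$. Put
\[
g=e^{-z^2/4},\qquad z_0=\sqrt{10}.
\]
Given $\beta>0$, we look for
\begin{equation}\label{ans}
\Theta=g\Bigl(\frac{2\beta^2}{z_0}+\beta\vartheta\Bigr),\qquad\int g\vartheta=0,\qquad\text{so that}\quad M=\frac{4\pi^{3/2}}{z_0}\,\eps^2\beta^2.
\end{equation}

Fix $L\ge1/\eps$. Let $\cH$ be the space of pairs $X=(U,\vartheta)$ that are invariant under the reflection $\xi_2\mapsto-\xi_2$, where $U\in H^1_0$ is divergence-free and vanishes for $z\ge L$, and $\sqrt g\,\vartheta,\sqrt g\,\nabla\vartheta\in L^2$, $\int g\vartheta=0$. We set
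\[
\|X\|^2=\|\nabla U\|_2^2+\tfrac14\|U\|_2^2+\int g|\nabla\vartheta|^2.
\]
The truncation at height $L$ provides compactness and will be removed at the end. \emph{All constants are independent of $\eps$ and $L$.} A second element of $\cH$ is written $Y=(V,\varphi)$, and we always put
\[
\tau=\sqrt g\,\vartheta,\qquad\psi=\sqrt g\,\varphi.
\]
Since $\int gV_3=0$ and $\int gU\cdot\nabla\varphi=\frac12\int zgU_3\varphi$, the truncated system \eqref{P1}--\eqref{P2} takes the abstract form
\begin{equation}\label{abs}
\cB(X,Y)+\cN(X,X,Y)=F(Y)\qquad\text{for all }Y\in\cH,
\end{equation}
where
\begin{align*}
\cB(X,Y)&=\int\nabla U:\nabla V+U\cdot(V+\tfrac12\xi\cdot\nabla V)+g\nabla\vartheta\cdot\nabla\varphi\\
&\qquad+\int\tfrac12g\vartheta\,\xi_h\cdot\nabla_h\varphi-\beta g\Bigl(\vartheta V_3+\frac z{z_0}U_3\varphi\Bigr),\\
\cN(X,\tilde X,Y)&=\int(U\cdot\nabla\tilde U)\cdot V-g\tilde\vartheta\,U\cdot\nabla\varphi,\qquad
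F(Y)=-\frac\beta{z_0}\int g\,\xi_h\cdot\nabla_h\varphi.
\end{align*}
These forms do not change if a constant is added to $\varphi$. They are invariant under the rotations and reflections of $K$. Hence, if $X$ has some of these symmetries, it suffices to use test functions with the same symmetries.

\begin{lemma}\label{le:basic}
If $f\in H^1(K)$ vanishes on $\partial K$ or satisfies $\bar f=0$, then
\begin{equation}\label{PS}
\|f/z\|_2\le C\eps\|\nabla_hf\|_2,\qquad\|f\|_6\le C\|\nabla f\|_2.
\end{equation}
For $X\in\cH$ we have $\|(1+z)\tau\|_2+\|\nabla\tau\|_2\le C\|X\|$ and
\begin{equation}\label{tau}
\|z\tau\|_2\le4\|\tau\|_2+4\|\sqrt g\,\partial_z\vartheta\|_2,\qquad\|\tau^\circ\|_2^2\le C\eps\|X\|^2.
\end{equation}
\end{lemma}

\begin{proof}
The first part of~\eqref{PS} is Poincar\'e's inequality on each section. For the second, cut $K$ at the heights $(1+\eps)^k$, $k\in\mathbb Z$. After rescaling, the pieces are convex and lie between two fixed balls. So the Sobolev--Poincar\'e inequality holds on each with a uniform constant, and we sum over $k$.

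For fixed $y$, the identity $zg=-2g'$ gives
\[
\int_0^\infty z^4g\vartheta^2\dd z=\int_0^\infty g\,(6z^2\vartheta^2+4z^3\vartheta\,\partial_z\vartheta)\dd z,
\]
whence the first part of~\eqref{tau}. Applying it to $\vartheta^\circ$,
\[
\|\tau^\circ\|_2^2\le\|\tau^\circ/z\|_2\|z\tau^\circ\|_2\le C\eps\|X\|(\|\tau^\circ\|_2+\|X\|),
\]
which proves the second part. Finally, the Gaussian Poincar\'e inequality for radial functions in $\R^3$ gives $\|\bar\tau\|_2\le C\|X\|$, and the remaining bound follows.
\end{proof}

Define
\[
[X]=(U,\tau^\circ),\qquad\bD X=\bigl(\nabla U,\ \nabla\tau-\tfrac z4\tau e_3\bigr).
\]
Splitting $\varphi=\varphi^\circ+\bar\varphi$ and integrating the first part by parts, we find
\begin{equation}\label{N}
\cN(X,\tilde X,Y)=\int(U\cdot\bD\tilde X)\cdot[Y]-\int U_3\,\tilde\tau^\circ\sqrt g\,\partial_z\bar\varphi.
\end{equation}
By Lemma~\ref{le:basic}, $\|[X]\|_{H^1}+\|[X]\|_6+\|\bD X\|_2\le C\|X\|$. Therefore
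\begin{equation}\label{N0}
|\cN(X,\tilde X,Y)|\le C\|X\|\|\tilde X\|\|Y\|.
\end{equation}
The functional $\cN(X,\tilde X,\cdot)$ depends continuously on the products $U\otimes\tilde U$ and $U\tilde\tau$ in $L^2$, and these vanish for $z\geq L$. By Rellich's theorem it maps weakly convergent sequences in $\cH\times\cH$ to strongly convergent ones in $\cH'$. We write
\[
\cN^+(X,\tilde X,Y)=\cN(X,\tilde X,Y)+\cN(\tilde X,X,Y).
\]

\begin{lemma}\label{le:L}
Fix $\eps$ and $\beta$. Every weak limit, as $L\to\infty$, of a bounded family of solutions of~\eqref{abs} defines through~\eqref{ans} a thermal of heat $M$.
\end{lemma}

\begin{proof}
Equations \eqref{P1}--\eqref{P2} pass to the limit by local compactness. Taking $Y=(U,0)$ in~\eqref{abs} and using the strong convergence of $\Theta$ in $L^2$, we get~\eqref{P3}.

It remains to prove that $\Theta>0$. Let $\mathbf b=\xi/2-U$ and $\Theta_-=\max(-\Theta,0)$, and let $\phi\ge0$ be bounded with bounded gradient. Test~\eqref{P2} with $\phi\min(\Theta_-/\delta,1)$ and let $\delta\to0$. As $|\mathbf b||\nabla\Theta|\in L^1$, we obtain
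\[
\int(\nabla\Theta_-+\mathbf b\,\Theta_-)\cdot\nabla\phi\le0.
\]
Replacing $\phi$ by $\sup\phi-\phi$ shows that equality holds. So $\Theta_-$ is a non-negative solution of an elliptic equation with drift in $L^6_{\rm loc}$. By Harnack's inequality it is either positive everywhere or zero. Since $M>0$ it is zero, and Harnack's inequality applied to $\Theta$ concludes.
\end{proof}

\section{Analysis of the linear problem near the height $z=z_0$}

Let $\cZ$ be the space of pairs $Z=(w,\tau)\in H^1_0(\D)\times H^1(\D)$ that have zero means and are even in $y_2$. Its norm is $\|Z\|_\cZ^2=\int_\D|\nabla w|^2+|\nabla\tau|^2$. Define $\lambda>0$ and the quadratic form $Q$ by
\[
\frac1\lambda=\max_{\|Z\|_\cZ=1}2\int_\D w\tau,\qquad Q(Z)=2\lambda\int_\D w\tau.
\]
The number $\lambda^2\approx68$ is the critical Rayleigh number of an insulated tube~\cite{Ost,Tay}. Its numerical value will not be used.

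\begin{lemma}\label{le:disc}
The maximum is attained only at two points $\pm Z_1$. The pair $Z_1=(w_1,\tau_1)$ is smooth on $\overline\D$, is the product of $y_1$ and a radial pair, and satisfies
\begin{equation}\label{eig}
-\Delta w_1=\lambda\tau_1,\quad-\Delta\tau_1=\lambda w_1,\qquad w_1=\partial_n\tau_1=0\ \text{ on }\partial\D.
\end{equation}
There is $c_0>0$ such that $Q(Z)\le(1-c_0)\|Z\|_\cZ^2$ whenever $Z\perp Z_1$.
\end{lemma}

\begin{proof}
The form $Q$ is compact, and it decouples over the angular modes $\cos n\phi$. For $n=0$, the first Dirichlet eigenvalue and the first non-zero radial Neumann eigenvalue give
\[
2\int_\D w\tau\le\frac{\|Z\|_\cZ^2}{j_{0,1}\,j_{1,1}}\le\frac19\|Z\|_\cZ^2,
\]
because the first positive zeros of the Bessel functions $J_0,J_1$ satisfy $j_{0,1}>2.4$ and $j_{1,1}>3.8$. On the other hand, the pair $w=\sqrt7\,y_1(1-|y|^2)$, $\tau=y_1(3-|y|^2)$ gives the quotient $5\sqrt7/112>1/9$. For $n\ge2$, replacing $\cos n\phi$ by $\cos\phi$ preserves $\int_\D w\tau$ and strictly lowers the norm. So all maximisers lie in the mode $n=1$, and they solve~\eqref{eig}.

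Taking the absolute values of the two radial profiles produces another maximiser. By the strong maximum principle, the profiles do not vanish in $(0,1)$ and have the same sign. The scalar product $\lambda\int_\D(w\tilde\tau+\tau\tilde w)$ of two maximisers is therefore non-zero, and the top eigenvalue is simple. The gap follows from compactness.
\end{proof}

Fix $s^*>0$, on which the constants may depend. For $0\le s\le s^*$ we choose $\beta$ in~\eqref{ans} so that
\begin{equation}\label{Meps}
M=(1+s\eps)M_\eps,\qquad M_\eps=4\pi^{3/2}\lambda^2\Bigl(\frac e{10}\Bigr)^{5/2}\eps^{-2}.
\end{equation}
Then $\beta\eps^2z^2\sqrt g=\lambda a(z)$, where
\[
a(z)=\sqrt{1+s\eps}\,\Bigl(\frac z{z_0}\Bigr)^2e^{(z_0^2-z^2)/8}.\qquad\text{Put also}\quad b(z)=\frac z{z_0}\,a(z).
\]
The function $q=(a+b)/(2\sqrt{1+s\eps})$ is strictly log-concave, with $q(z_0)=1$ and $q'(z_0)=0$. Hence
\begin{equation}\label{q}
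0\le q(z)\le1-c\min\{1,(z-z_0)^2\}.
\end{equation}
For $X\in\cH$ let $Z_X(z)=(U_3,\tau^\circ)(\cdot,z)\in\cZ$. We split
\[
\cB(X,Y)=\int_0^\infty\mathfrak b_z(Z_X,Z_Y)\dd z+\cB'(X,Y),
\]
where
\begin{align*}
\mathfrak b_z(Z,\tilde Z)&=\langle Z,\tilde Z\rangle_\cZ-\lambda\int_\D\bigl(a\,\tau\tilde w+b\,w\tilde\tau\bigr),\\
\cB'(X,Y)&=\int\partial_3U\cdot\partial_3V+\nabla_hU_h:\nabla_hV_h+g\,\partial_3\vartheta\,\partial_3\varphi\\
&\qquad+\int U\cdot(V+\tfrac12\xi\cdot\nabla V)+\tfrac12\tau\,\xi_h\cdot\nabla_h\psi.
\end{align*}

The rotation of angle $\pi$ about the axis splits $\cH=\cH_e\oplus\cH_o$ into \emph{even} and \emph{odd} elements, according to its eigenvalues $\pm1$. These subspaces are $\cB$-orthogonal, and $\cN(X,\tilde X,Y)=0$ unless the product of the three parities is even. Put
\[
\alpha(z)=\langle Z_X,Z_1\rangle_\cZ=\lambda\int_\D(U_3\tau_1+\tau w_1)\dd y.
\]
It vanishes for even $X$. Let $\chi\in C_c^\infty(2,4)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $z_0$. For odd $X$ we define the \emph{amplitude}
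\[
A_X(\sigma)=\eps^{3/4}\chi(z)\alpha(z),\qquad\sigma=\frac{z-z_0}{\sqrt\eps}\in\R,
\]
and the norm $|X|^2=\eps\|X\|^2+\mathcal D(X)$, where
\begin{align*}
\mathcal D(X)&=\int_0^\infty\Bigl(\min\{1,(z-z_0)^2\}\alpha^2+\|Z_X-\alpha Z_1\|_\cZ^2\Bigr)\dd z\\
&\qquad+\|\partial_3U\|_2^2+\|\nabla_hU_h\|_2^2+\|U\|_2^2+\int g|\partial_3\vartheta|^2.
\end{align*}
Amplitudes will be measured in
\[
\cQ=\{A\in H^1(\R)\colon\sigma A\in L^2(\R)\}\qquad\text{and}\qquad E=L^2(\R)\cap L^6(\R).
\]
The embedding $\cQ\subset E$ is compact, and $\cQ\subset L^\infty(\R)$.

\begin{lemma}\label{le:coer}
There are $c>0$ and $\Lambda>s^*$ such that, for small $\eps$,
\begin{align}
\cB(X,X)&\ge c\|X\|^2&&(X\in\cH_e),\label{ce}\\
\cB(X,X)+\Lambda\|A_X\|_{L^2(\R)}^2&\ge c|X|^2&&(X\in\cH_o).\label{co}
\end{align}
For odd $X$, define $P=\eps^{-3/4}A_X\,(w_1e_3,\tau_1)$, and write
\[
[X]=P+P^\perp,\qquad\bD X=\nabla_hP+\bD'.
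\]
Then $P$ is supported in $\{2<z<4\}$, and
\begin{equation}\label{split}
\begin{gathered}
\|A_X\|_\cQ+\|P^\perp\|_{H^1}+\|\bD'\|_2\le C|X|,\\
\|P\|_\infty+\eps\|\nabla_hP\|_\infty\le C\eps^{-3/4}|X|,\qquad
\|P\|_2+\eps\|\nabla_hP\|_2\le C\eps^{1/2}|X|.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We have $\int U\cdot(U+\frac12\xi\cdot\nabla U)=\frac14\|U\|_2^2$ and $|\xi_h|\le\eps z$. By Lemma~\ref{le:basic},
\[
\cB(X,X)=\|X\|^2-\int_0^\infty q\,Q(Z_X)\dd z+O(\eps\|X\|^2).
\]
By Lemma~\ref{le:disc}, $Q(Z_X)\le\alpha^2+(1-c_0)\|Z_X-\alpha Z_1\|_\cZ^2$. For even $X$ this gives~\eqref{ce}. For odd $X$ it gives, with~\eqref{q},
\[
\cB(X,X)\ge c\,\mathcal D(X)-C\eps\|X\|^2.
\]
Moreover,
\[
\|X\|^2\le C\mathcal D(X)+C\int_0^\infty\chi^2\alpha^2\dd z=C\mathcal D(X)+C\eps^{-1}\|A_X\|_{L^2(\R)}^2,
\]
and~\eqref{co} follows.

For odd $X$ we have $\tau=\tau^\circ$. So~\eqref{tau} gives $\|(1+z)\tau\|_2\le C|X|$, and then $\|\partial_3[X]\|_2+\|\partial_z[X]\|_2\le C|X|$. Changing variables,
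\[
\|A_X\|_\cQ^2=\int_2^4\Bigl((\eps+(z-z_0)^2)\chi^2\alpha^2+\eps^2|(\chi\alpha)'|^2\Bigr)\dd z\le C|X|^2,
\]
because $\eps^2\int_2^4|\alpha'|^2\dd z\le C\|\partial_z[X]\|_2^2$. The bounds on $P$ follow, as well as $\|\partial_3P\|_2\le C|X|$. Finally
\[
\|\nabla_hP^\perp\|_2^2=\|\nabla_hU_h\|_2^2+\int_0^\infty\|Z_X-\chi\alpha Z_1\|_\cZ^2\dd z\le C\mathcal D(X).
\]
Together these estimates bound $P^\perp$ and $\bD'$.
\end{proof}

We need divergence-free fields with a prescribed vertical component. For $f\in L^2(\D)$ with zero mean, let $\mathcal Sf\in H^1_0(\D)^2$ be the field of least Dirichlet norm with divergence $f$. It solves a Stokes problem, so $\mathcal S$ preserves smoothness on $\overline\D$. It also commutes with rotations and reflections. If $W(y,z)$ vanishes for $y\in\partial\D$ and $\bar W=0$, then
\[
\mathcal E[W]=\Bigl(\eps yW-\eps z\,\mathcal S\bigl[z^{-2}\partial_z(z^2W)\bigr],\ W\Bigr)
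\]
is divergence-free and vanishes on $\partial K$. Set $h=\mathcal Sw_1$ and
\begin{equation}\label{d}
d=10\int_\D\bigl(w_1^2+\tau_1^2+|\nabla h|^2\bigr),\qquad H=-d\,\partial_\sigma^2+\frac{\sigma^2}4.
\end{equation}
The eigenvalues of $H$ in $L^2(\R)$ are $s_j/2$, where $s_j=(2j+1)\sqrt d$ and $j\ge0$.

\begin{proposition}\label{pr:limit}
Let $f\in L^2(\R)$, and let $\ell$ be a linear form on $\cH_o$ with $|\ell(Y)|\le\delta|Y|$. There is a unique $X\in\cH_o$ such that
\begin{equation}\label{lin}
\cB(X,Y)+\Lambda\int_\R A_XA_Y\dd\sigma=\int_\R fA_Y\dd\sigma+\ell(Y)\qquad\text{for all }Y\in\cH_o.
\end{equation}
It satisfies $|X|\le C(\|f\|_{L^2(\R)}+\delta)$, and
\[
\bigl\|A_X-(H-\tfrac s2+\Lambda)^{-1}f\bigr\|_E\to0\qquad\text{as }\eps+\delta\to0,
\]
uniformly in $s$, in $L$, and for $f$ in bounded sets.
\end{proposition}

\begin{proof}
Existence and the bound follow from~\eqref{co} and the Lax--Milgram lemma. For the convergence, take any sequence with $\eps+\delta\to0$. After extraction, $s$ converges, $f$ converges weakly in $L^2(\R)$, and $A_X\to A$ weakly in $\cQ$ and strongly in $E$. The resolvent of $H$ is compact from $L^2(\R)$ to $E$. It is thus enough to show that $(H-\frac s2+\Lambda)A=f$ for the limiting $s$ and $f$.

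Let $B\in C_c^\infty(\R)$ and $r=\sqrt{a/b}=\sqrt{z_0/z}$. We use the test function $Y$ given by
\[
V=\mathcal E[\eps^{-3/4}B(\sigma)w_1],\qquad\psi=\eps^{-3/4}rB(\sigma)\tau_1.
\]
Explicitly,
\[
V_h=-\eps^{-1/4}zB'h+\eps^{1/4}B\,(yw_1-2h).
\]
This function is supported in a slab $|z-z_0|\le C\sqrt\eps$, where $r=1+O(\sqrt\eps)$. We read off that $|Y|\le C$ and $A_Y=\frac12(1+r)B\to B$. Since $\|X\|+\|Y\|\le C\eps^{-1/2}$, estimate~\eqref{PS} shows that $[X]$ and $[Y]$ are $O(\sqrt\eps)$ in $L^2$ of the slab. For the same reason, replacing $\partial_3$ by $\partial_z$ costs $O(\sqrt\eps)$ in $L^2$.

Consider $\hat Z=(\hat w,\hat\tau)=\eps^{3/4}Z_X$ and $\hat U_h=\eps^{1/4}U_h$ as functions of $(\sigma,y)$. The bound on $\nabla_hP^\perp$ says that $\hat Z-A_XZ_1=O(\sqrt\eps)$ in $L^2(\dd\sigma;\cZ)$ and that $\hat U_h$ is bounded in $L^2(\dd\sigma;H^1_0(\D))$. Hence $\hat Z\to AZ_1$ and, after extraction, $\hat U_h\rightharpoonup v$. The condition $\div U=0$ reads
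\[
\div_y\hat U_h=-z\,\partial_\sigma\hat w+\sqrt\eps\,y\cdot\nabla_y\hat w,
\]
so that $\div_yv=-z_0A'w_1$. As $h$ is orthogonal to the divergence-free fields of $H^1_0(\D)^2$,
\[
\int_\D\nabla v:\nabla h=-z_0A'\int_\D|\nabla h|^2.
\]

We can now pass to the limit in $\cB(X,Y)$. By~\eqref{eig} and the choice of $r$,
\[
\mathfrak b_z\bigl(Z,(w_1,r\tau_1)\bigr)=\lambda(1-\sqrt{ab})\int_\D(w\tau_1+r\tau w_1).
\]
On the slab, $1-\sqrt{ab}=\eps(\frac{\sigma^2}4-\frac s2)+O(\eps^{3/2})$. Since $2\lambda\int_\D w_1\tau_1=1$,
\[
\int_0^\infty\mathfrak b_z(Z_X,Z_Y)\dd z\to\int_\R\Bigl(\frac{\sigma^2}4-\frac s2\Bigr)AB\dd\sigma.
\]
Next,
\begin{align*}
\int\partial_3U_3\,\partial_3V_3+g\,\partial_3\vartheta\,\partial_3\varphi
&=\iint z^2\,\partial_\sigma\hat Z\cdot B'Z_1\dd y\dd\sigma+o(1)\\
&\to z_0^2\int_\D(w_1^2+\tau_1^2)\int_\R A'B'\dd\sigma,\\
\int\nabla_hU_h:\nabla_hV_h&=-\iint zB'\,\nabla_y\hat U_h:\nabla h\dd y\dd\sigma+o(1)\\
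&\to z_0^2\int_\D|\nabla h|^2\int_\R A'B'\dd\sigma.
\end{align*}
The other terms of $\cB'$ tend to zero, because $\|\partial_3V_h\|_2\le C\sqrt\eps$, while $V$, $\xi\cdot\nabla V$ and $\xi_h\cdot\nabla_h\psi$ are bounded in $L^2$. Thus~\eqref{lin} becomes the weak form of $(H-\frac s2+\Lambda)A=f$.
\end{proof}

\section{Thermals with the same heat and different energies}

\subsection{Statement of the main result}

Recall that $M_\eps$ and $d$ are defined in~\eqref{Meps} and~\eqref{d}.

\begin{theorem}\label{th:main}
Let $N\ge1$ and $(2N-1)\sqrt d<s_*<s^*$. There are $\eps_0,c,C>0$ such that, for all $0<\eps<\eps_0$ and all
\[
(1+s_*\eps)M_\eps\le M\le(1+s^*\eps)M_\eps,
\]
the cone $K_\eps$ carries the following thermals of heat $M$.
\begin{enumerate}
\item An axisymmetric thermal $(U^\flat,\Theta^\flat)$, with $\|U^\flat\|_2^2\le C\eps^2$.
\item Non-axisymmetric thermals $(U^j,\Theta^j)$, $0\le j<N$, with $\|U^j\|_2^2\ge c\,\eps^{3/2}$. No two of them are related by a rotation about the axis.
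\end{enumerate}
\end{theorem}

In particular, the Cauchy problem for~\eqref{B} with data $(0,M\delta_0)$ has infinitely many self-similar solutions, since each $(U^j,\Theta^j)$ can be rotated. Restarting at $t=1$, we obtain Leray solutions with $H^1$ data, positive temperature and the same total heat, whose limits
\[
\lim_{t\to\infty}t^{-1/2}\|u(t)\|_2^2
\]
differ by a factor of at least $(c/C)\eps^{-1/2}$. Every sufficiently large $M$ is covered by the theorem for a suitable $\eps$.

We will solve~\eqref{abs} in the form
\begin{equation}\label{dec}
X=X^0+\eps^{1/4}(X_1+X_2),
\end{equation}
where $X^0$ is an approximate axisymmetric solution, $X_1$ is odd and $X_2$ is even. The odd part carries heat upwards. This flattens the mean temperature, an effect contained in $X_2$, which in turn saturates the amplitude of $X_1$.

\subsection{The axisymmetric thermal}

\begin{lemma}\label{le:base}
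There is an axisymmetric $X^0\in\cH$ such that $\|U^0\|_2\le C\eps$, the residual $\ell^0=F-\cB(X^0,\cdot)-\cN(X^0,X^0,\cdot)$ satisfies $|\ell^0(Y)|\le C\eps\|Y\|$, and
\begin{align}
|\cN^+(X^0,X,Y)|&\le C\eps\|X\|\|Y\|&&(X,Y\in\cH),\label{b1}\\
|\cN^+(X^0,X,Y)|&\le C\eps^{1/2}|X||Y|&&(X,Y\in\cH_o).\label{b2}
\end{align}
\end{lemma}

\begin{proof}
In the variables $(y,z)$,
\[
F(Y)=-\int_0^\infty\frac{\lambda a}{z_0}\int_\D y\cdot\nabla_y\psi\dd y\dd z.
\]
By Lemma~\ref{le:disc} and~\eqref{q}, the forms $\mathfrak b_z$ are uniformly coercive on radial pairs. So there is a radial pair $Z^{a,b}$ with
\[
\mathfrak b_z(Z^{a,b},\tilde Z)=-\int_\D y\cdot\nabla\tilde\tau\qquad\text{for all }\tilde Z\in\cZ.
\]
By elliptic regularity it is a smooth function of $y\in\overline\D$ and of $(a,b)$. Let $\zeta$ be a smooth cut-off, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Define
\[
(W,\tau^0)=\zeta(\eps z)\,\frac{\lambda a}{z_0}\,Z^{a,b},\qquad U^0=\mathcal E[W].
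\]
The derivatives of $(W,\tau^0)$ with respect to $\nabla_y$ and $z\partial_z$ are $O(z^2e^{-z^2/9})$. With $\eta=e^{-z^2/10}$ we thus have, pointwise,
\begin{equation}\label{pt}
|[X^0]|+|\bD_3X^0|+|\nabla U^0_h|+|\xi\cdot\nabla U^0|+\eps^{-1}|U^0_h|+\eps|\bD X^0|\le C\eta.
\end{equation}
Here $\bD_3$ is the vertical part of $\bD$.

By construction, $\int_0^\infty\mathfrak b_z(Z_{X^0},Z_Y)\dd z$ equals $F(Y)$ up to an exponentially small error due to $\zeta$. Integrate by parts in the drift term of $\cB'(X^0,Y)$ and in the velocity term of $\cN(X^0,X^0,Y)$. Then both integrands are bounded by
\[
C(1+z)\eta\,\bigl(|V|+|\nabla V|+\sqrt g\,|\nabla\varphi|\bigr).
\]
As $\|(1+z)\eta\|_2\le C\eps$, this proves the bounds on $\ell^0$ and on $U^0$.

By~\eqref{PS}, $\|\sqrt\eta\,[X]\|_2\le C\eps\|X\|$. By~\eqref{N} and~\eqref{pt}, the integrand of $\cN^+(X^0,X,Y)$ is at most
\[
C\eta\,\Bigl(|\bD X||[Y]|+\eps^{-1}|[X]||[Y]|+|[X]|\sqrt g\,|\partial_z\bar\varphi|\Bigr),
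\]
which gives~\eqref{b1}. For odd $X$ and $Y$ we have $\bar\varphi=0$, and the integrand is at most
\[
C\sqrt\eta\,\bigl(\eps|\nabla_hP|+|\bD'|+\eps^{-1}|U_h|+|U_3|\bigr)\cdot\sqrt\eta\,|[Y]|.
\]
The first factor is $O(|X|)$ in $L^2$, by~\eqref{split} and~\eqref{PS}, since $U_h$ is a component of $P^\perp$. The second is $O(\eps\|Y\|)=O(\eps^{1/2}|Y|)$ in $L^2$. This proves~\eqref{b2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, part (1)]
In the subspace of elements invariant under all rotations and reflections of $K$, we solve
\[
\cB(X',Y)=\ell^0(Y)-\cN^+(X^0,X',Y)-\cN(X',X',Y).
\]
By~\eqref{ce}, \eqref{N0} and Lemma~\ref{le:base}, the associated compact map preserves a ball $\|X'\|\le C'\eps$ when $\eps$ is small. Schauder's theorem gives a solution $X^0+X'$ of~\eqref{abs}, whose velocity is $O(\eps)$ in $L^2$. We conclude by Lemma~\ref{le:L}.
\end{proof}

\subsection{Analysis of the nonlinear terms}

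Put
\[
\kappa=\overline{w_1\tau_1}=\frac1{2\pi\lambda},\qquad\gamma=\pi\kappa^2z_0^2.
\]
To an odd $X_1$ we associate the mean temperature correction $X_*=(0,\vartheta_*(z))\in\cH_e$, defined by
\[
\sqrt g\,\partial_z\vartheta_*=\mu,\qquad\mu=\kappa\,\eps^{-5/4}A_{X_1}^2.
\]
For $X_3\in\cH_e$ we let $X_2=X_*+X_3$, and we define linear forms on $\cH_e$ and $\cH_o$ respectively by
\begin{align*}
\ell_e(Y)&=-\cB(X_*,Y)-\eps^{1/4}\cN(X_1,X_1,Y)\\
&\qquad-\cN^+(X^0,X_2,Y)-\eps^{1/4}\cN(X_2,X_2,Y)+\eps^{-1/4}\ell^0(Y),\\
\ell_o(Y)&=\gamma\int_\R A_{X_1}^3A_Y\dd\sigma-\eps^{1/4}\cN^+(X_2,X_1,Y)-\cN^+(X^0,X_1,Y).
\end{align*}
Separating even and odd test functions, we see that~\eqref{dec} solves~\eqref{abs} if and only if
\begin{equation}\label{sys}
\begin{aligned}
\cB(X_3,Y)&=\ell_e(Y)&&(Y\in\cH_e),\\
\cB(X_1,Y)&=-\gamma\int_\R A_{X_1}^3A_Y\dd\sigma+\ell_o(Y)&&(Y\in\cH_o).
\end{aligned}
\end{equation}

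\begin{lemma}\label{le:nl}
If $|X_1|\le\rho$ and $\|X_3\|\le\eps^{1/8}$, then
\[
|\ell_e(Y)|\le C_\rho\,\eps^{1/4}\|Y\|,\qquad|\ell_o(Y)|\le C_\rho\,\eps^{1/8}|Y|.
\]
\end{lemma}

\begin{proof}
Constants depend on $\rho$, and $A=A_{X_1}$. By~\eqref{PS},
\begin{equation}\label{slab}
\|f\|_{L^2(2<z<4)}\le C\eps\|\nabla f\|_2\qquad\text{if $f=[X]$ or $f=P^\perp$}.
\end{equation}
For such $f$, \eqref{split} gives $\||P_Y||f|\|_2\le C\eps^{1/4}|Y|\|\nabla f\|_2$ whenever $Y$ is odd. Products not involving any $P$ are estimated by $H^1\subset L^4$. We obtain
\begin{align}
\bigl\||[X]|\,|[Y]|\bigr\|_2&\le C\|X\||Y|&&(X\in\cH,\ Y\in\cH_o),\label{p1}\\
\bigl\||[X]|\,|[Y]|\bigr\|_2&\le C\eps^{-1/4}|X||Y|&&(X,Y\in\cH_o),\label{p2}\\
\|U_3\psi-\eps^{-3/2}A_XA_Yw_1\tau_1\|_2&\le C|X||Y|&&(X,Y\in\cH_o).\label{p3}
\end{align}
Also $\|X_*\|=\|\mu\|_2\le C$, so $\|X_2\|\le C$. The function $\vartheta_*$ changes sign, and its oscillation is at most $C\int_2^4\mu\dd z\le C\eps^{-3/4}$. Hence $\|z\tau_*\|_2\le C\eps^{1/4}$.

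\emph{The even form.} The last three terms of $\ell_e$ are $O(\eps^{1/4}\|Y\|)$, by~\eqref{N0} and Lemma~\ref{le:base}. Since $\vartheta_*$ depends only on $z$ and $\bar V_3=0$, the buoyancy term of $\cB(X_*,Y)$ vanishes, and
\[
\cB(X_*,Y)=\int\mu\sqrt g\,\partial_z\bar\varphi+O(\eps\|Y\|).
\]
We compute $\cN(X_1,X_1,Y)$ from~\eqref{N}. In the first integral, $\bD'$ contributes $O(\|Y\|)$ by~\eqref{p1}. The part $\nabla_hP$ is multiplied by the horizontal velocity, a component of $P^\perp$. By~\eqref{slab} it contributes $O(\eps^{-7/4}\eps^2\|Y\|)$. In the second integral we use~\eqref{p3} and average over the sections. This gives
\[
\eps^{1/4}\cN(X_1,X_1,Y)=-\int\mu\sqrt g\,\partial_z\bar\varphi+O(\eps^{1/4}\|Y\|).
\]
The two leading terms cancel in $\ell_e$.

\emph{The odd form.} The last term of $\ell_o$ is controlled by~\eqref{b2}. As $\bar\varphi=0$, only the first integral of~\eqref{N} is present. By~\eqref{p2}, and by~\eqref{p1} and~\eqref{slab},
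\begin{align*}
|\cN(X_1,X_3,Y)|&\le C\eps^{-1/4}\|X_3\||Y|,\\
|\cN(X_3,X_1,Y)|&\le C\|X_3\|\bigl(|Y|+\eps^{1/4}\|Y\|\bigr)\le C\eps^{-1/4}\|X_3\||Y|.
\end{align*}
So $X_3$ contributes $O(\eps^{1/8}|Y|)$ to $\ell_o$. Next, $\cN(X_*,X_1,Y)=0$ and
\[
\cN(X_1,X_*,Y)=\int U_{1,3}\,\psi\,\bigl(\mu-\tfrac z2\tau_*\bigr).
\]
Using~\eqref{p2} for the term with $\tau_*$ and~\eqref{p3} for the term with $\mu$,
\[
\eps^{1/4}\cN(X_1,X_*,Y)=\pi\kappa^2\int_\R z^2A^3A_Y\dd\sigma+O(\eps^{1/4}|Y|).
\]
On the support of $A$ we have $|z^2-z_0^2|\le C\sqrt\eps\,|\sigma|$. So the last integral term equals $\gamma\int_\R A^3A_Y\dd\sigma+O(\sqrt\eps\,|Y|)$, and the lemma follows.
\end{proof}

\subsection{Analysis of the amplitude equation}

In view of~\eqref{sys} and Proposition~\ref{pr:limit}, the limiting problem is
\begin{equation}\label{GL}
-d\,A''+\frac{\sigma^2}4A+\gamma A^3=\frac s2A,\qquad A\in\cQ.
\end{equation}
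Its solutions are the fixed points of the compact map
\[
\Phi_s\colon E\to E,\qquad\Phi_s(A)=(H-\tfrac s2+\Lambda)^{-1}(\Lambda A-\gamma A^3).
\]

\begin{lemma}\label{le:deg}
Let $s_{N-1}<s\le s^*$. There are bounded open sets $\cO_0,\dots,\cO_{N-1}$ in $E$ such that the $2N$ sets $\pm\overline{\cO_j}$ are pairwise disjoint, $\Phi_s$ has no fixed point on $\partial\cO_j$, and $\deg(I-\Phi_s,\cO_j,0)\ne0$.
\end{lemma}

\begin{proof}
Multiply~\eqref{GL} by $A$ and use
\[
\tfrac s2A^2\le\tfrac{\sigma^2}8A^2+\tfrac\gamma2A^4+C\,1_{\{\sigma^2\le4s\}}.
\]
We find that the solutions with $0\le s\le s^*$ are bounded in $\cQ$. They form a compact subset of $[0,s^*]\times E$, on which convergence implies convergence in $\cQ$ and in $C^1_{\rm loc}$. The zeros of a non-trivial solution are simple, and by the maximum principle they lie in $\{\sigma^2<2s\}$. Their number, and the sign of $A$ near $+\infty$, are thus locally constant.

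Let $S_j(s)$ be the set of solutions with exactly $j$ zeros that are positive near $+\infty$. If $A\in S_j(s)$, then $s/2$ is the eigenvalue of index $j$ of $H+\gamma A^2$, by Sturm's theorem. Hence such solutions can accumulate at $0$ only when $s\to s_j$, and they all tend to $0$ when $s\downarrow s_j$. For $s>s_j$ the set $S_j(s)$ is therefore compact and isolated from the other solutions. By homotopy invariance, its fixed point index does not depend on $s>s_j$.

The eigenvalue $s_j/2$ of $H$ is simple and $\gamma>0$. So the bifurcation at $s_j$ is a non-degenerate supercritical pitchfork~\cite{CR}. For $s$ slightly above $s_j$, the set $S_j(s)$ is a single non-degenerate solution, and the index is $\pm1$. We take for $\cO_j$ a small neighbourhood of $S_j(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, part (2)]
Since $\Phi_s$ is compact and continuous in $s$, the sets of Lemma~\ref{le:deg} serve for all nearby values of $s$, with
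\[
\|A-\Phi_s(A)\|_E\ge\delta_0>0\qquad\text{on }\partial\cO_j.
\]
A finite covering of $[s_*,s^*]$ reduces the proof to one such interval.

Fix $j$, and consider in $E\times\cH_o\times\cH_e$ the open set
\[
\Omega=\cO_j\times\{|X_1|<\rho\}\times\{\|X_3\|<\eps^{1/8}\}.
\]
For $(A,X_1,X_3)\in\overline\Omega$, let $\tilde X_3\in\cH_e$ solve $\cB(\tilde X_3,\cdot)=\ell_e$. Let $\tilde X_1$ solve~\eqref{lin} with $f=\Lambda A-\gamma A^3$ and $\ell=\ell_o$. Set
\[
T(A,X_1,X_3)=(A_{\tilde X_1},\tilde X_1,\tilde X_3).
\]
For fixed $\eps$ and $L$ this map is continuous and compact, because $\cN$ and the map $X\mapsto A_X\in E$ are compact. By~\eqref{ce}, Proposition~\ref{pr:limit} and Lemma~\ref{le:nl},
\[
\|\tilde X_3\|\le C_\rho\,\eps^{1/4},\qquad|\tilde X_1|\le C_1+C_\rho\,\eps^{1/8},
\]
where $C_1$ does not depend on $\rho$. Choose $\rho=C_1+1$. For $\eps$ small, independently of $L$, we then have on $\overline\Omega$
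\[
\|\tilde X_3\|<\eps^{1/8},\qquad|\tilde X_1|<\rho,\qquad\|A_{\tilde X_1}-\Phi_s(A)\|_E<\delta_0.
\]
The linear homotopy from $T$ to $(\Phi_s(A),0,0)$ has therefore no fixed point on $\partial\Omega$. Thus
\[
\deg(I-T,\Omega,0)=\deg(I-\Phi_s,\cO_j,0)\neq0,
\]
and $T$ has a fixed point in $\Omega$. At this point $A=A_{X_1}$, so~\eqref{sys} holds and~\eqref{dec} solves~\eqref{abs}.

Let $L\to\infty$ with $\eps$ fixed. By Lemma~\ref{le:L} we obtain a thermal $(U^j,\Theta^j)$ of heat $M$. Its odd part is $\eps^{1/4}X_1$, where $|X_1|\le\rho$ and $A_{X_1}\in\overline{\cO_j}$.

The set $\overline{\cO_j}$ does not contain $0$, and $A_{X_1}$ is bounded in $\cQ$. By interpolation, $\|A_{X_1}\|_{L^2(\R)}\ge c$. In particular the thermal is not axisymmetric. Even and odd fields are orthogonal in $L^2$, so~\eqref{split} and~\eqref{slab} give
\[
\|U^j\|_2\ge\eps^{1/4}\Bigl(\|\eps^{-3/4}A_{X_1}w_1\|_2-\|P^\perp\|_{L^2(2<z<4)}\Bigr)
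\ge\eps^{1/4}\bigl(c\,\eps^{1/2}-C\eps\bigr)\ge c'\eps^{3/4}.
\]

Finally, suppose that a rotation maps the $j$-th thermal to the $k$-th. Both are invariant under $\xi_2\mapsto-\xi_2$ and have a non-zero first angular harmonic, so the angle is $0$ or $\pi$. Their amplitudes then agree up to sign, which forces $j=k$.
\end{proof}

\begin{remark}
Proposition~\ref{pr:rate} shows that viscous dissipation at a no-slip wall is not enough to stop the growth of the energy. The decay found in~\cite{HS} needs the loss of heat through the wall. Theorem~\ref{th:main} shows that no analogue of the Gallay--Wayne theorem can hold for the Boussinesq system in all cones and for all values of the heat. The proof uses the narrowness of the cone in an essential way, since this is what keeps a thermal of large heat almost at rest. In $\R^3$, large thermals rise quickly and are not known explicitly (see~\cite{WL} for the very viscous case), and our argument does not decide whether they are unique. Nor do we determine which of the thermals constructed here are stable.
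\end{remark}

\end{document}
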